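\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\eps{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Drag law for a flexible fiber]{The four-thirds drag law for a flexible fiber in free-streamline flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady two-dimensional flows of an ideal fluid past an elastic fiber that is clamped at its midpoint and sheds a wake bounded by free streamlines. Alben, Shelley, and Zhang predicted that the drag grows like the $4/3$ power of the speed. We prove this law, as a two-sided bound, for every symmetric equilibrium, with no hypothesis on its shape. Global continuation then gives equilibria at all speeds when the clamping angle is at most $\pi/4$. For larger angles, it identifies the only possible obstruction.
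\end{abstract}
\maketitle

\section{Introduction}

We study the steady bending of a thin elastic fiber by a two-dimensional stream. The fluid is ideal, the flow is irrotational, and it leaves the ends of the fiber along free streamlines that enclose a wake at constant pressure. The fiber is an inextensible elastica clamped at its midpoint. Our concern is the drag at high speed. The drag of a rigid body is proportional to the square of the speed, whereas a flexible body folds back and presents a smaller profile to the stream. We determine the resulting power law and continue the rigid configuration globally.

Free-streamline flows past rigid obstacles go back to Helmholtz and Kirchhoff. Levi-Civita~\cite{LC} described them by a single holomorphic function and expressed the drag through its behavior at infinity. Leray~\cite{Leray} subsequently used degree theory to construct wakes behind large classes of prescribed obstacles; see also Birkhoff and Zarantonello~\cite{BZ}. In these works the shape of the obstacle is given, and it supplies the a priori bounds. For deformable bodies, the closest rigorous results known to us are those of Lanza de Cristoforis and Antman~\cite{LA1,LA2}. They applied global continuation to closed elastic tubes and shells in potential flows without wakes.

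The reduction of drag by bending is common among plants; see Vogel~\cite{Vogel}. Alben, Shelley, and Zhang~\cite{ASZ02,ASZ04} measured it for a glass fiber in a flowing soap film and introduced the model considered here. Their computations and a formal expansion indicate that the bending concentrates in a tip region around the clamp, that the rest of the fiber is nearly parabolic, and that the drag grows like $U^{4/3}$ with the speed $U$. Zhu~\cite{Zhu} observed a trend toward the same exponent in viscous simulations, and the subject is reviewed in~\cite{SZ}. To our knowledge, neither an upper nor a lower bound of this order has been proved. Dimensional analysis gives the exponent only if the length of the fiber is assumed to become irrelevant, and this is exactly what has to be shown.

In the present paper the two halves of the fiber leave the clamp at an angle $\alpha\in(0,\pi/2]$ to the stream, so that $\alpha=\pi/2$ is the straight fiber of~\cite{ASZ02,ASZ04}. The main result, Theorem~\ref{thm:main}, states that once the fiber is longer than its bending length, the drag of \emph{every} symmetric equilibrium is comparable to
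\[
\alpha^2E^{1/3}\rho^{2/3}U^{4/3},
\]
where $E$ is the rigidity and $\rho$ is the density. The constants are absolute, and neither convexity nor a sign of the pressure is assumed. The theorem also gives the parabolic shape and a curvature bound in the tip region. Its existence statement is complete only for $\alpha\le\pi/4$. For larger angles, including $\pi/2$, we show that equilibria exist at all speeds unless the two halves meet in front of the clamp. We have not excluded this alternative. As is usual in Levi-Civita's formulation, the flows are only required to be locally univalent.

The main difficulty is that a very flexible fiber might wrinkle, and a wrinkled fiber can carry a large compressive force. We first show that a harmonic function built from the flow force is positive. It is an analogue of the function introduced for water waves by Kozlov, Lokharu, and Wheeler~\cite{KLW} and developed by Lokharu~\cite{Lok}. Positivity yields estimates at every scale on which the flow is nearly uniform, and these link the drag to the size of the tip region. If the tip region were much larger than the bending length, a rescaled limit would carry a force of constant modulus along the fiber. The far field forces this constant to vanish, which is incompatible with a positive drag.

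Section~\ref{sec:form} introduces the hodograph formulation and the force and stress functions. Section~\ref{sec:max} establishes the maximum principles. Section~\ref{sec:est} proves the uniform estimates and the parabolic asymptotics, and Section~\ref{sec:tip} bounds the tip region from above and below. Section~\ref{sec:global} carries out the continuation and proves the main theorem. Section~\ref{sec:ex} illustrates the normalizations on the rigid plate.

We end with some notation. We write $w=\phi+i\psi$, $\HH=\{\psi>0\}$, $D_r=\HH\cap\{|w|<r\}$, and $\R_\pm$ for the open half-lines. For complex numbers, $a\cdot b=\re(\bar ab)$. Double integrals are over $\HH$ unless a domain is shown. The \emph{even extension} of a function on $\overline\HH$ is taken in $\psi$. The letter $C$ denotes a positive constant, which is absolute unless stated otherwise, and $A\asymp B$ means $C^{-1}B\le A\le CB$.

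\section{Hodograph formulation and force functions}\label{sec:form}

We first state the problem in the plane of the complex potential. We then extend the internal force and the bending moment of the fiber into the fluid.

\subsection{Governing equations}
Let $2L$ be the length of the fiber and $E$ its rigidity per unit span, and put
\[
\lambda=\frac{\rho U^2}{2E}.
\]
Thus $\lambda^{-1/3}$ is the \emph{bending length}. Velocities are measured in units of $U$ and pressures in units of $\rho U^2/2$. The flow is symmetric about the real axis of the plane $z=x+iy$, and the clamp is at $z=0$.

The upper half of the flow is parametrized by the complex potential $w\in\HH$. The upstream axis, the fiber, and the free streamline correspond to $\R_-$, $[0,\ell]$, and $[\ell,\infty)$, respectively. With $q=e^\tau$ the speed and $\theta$ the direction of the flow, set
\[
F=\tau-i\theta,\qquad z(w)=\int_0^we^{-F}\,dw,\qquad s(\phi)=\int_0^\phi\frac{d\phi}{q}.
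\]
Here $s$ is arclength. By Bernoulli's law, the pressure jump across the fiber is $1-q^2$. We denote the bending moment by $M$, so that $\kappa=\lambda M$ is the curvature.

\begin{definition}
Let $0<\alpha\le\pi/2$, $\lambda\ge0$, and $L>0$. An \emph{equilibrium} consists of $\ell>0$, a holomorphic function $F$ on $\HH$, and $M\in C^2([0,L])$ with the following properties. The function $F-\frac\alpha\pi\log(-w)$ is continuous on $\overline\HH$, $F\to0$ at infinity, and
\begin{subequations}\label{eq:main}
\begin{gather}
\theta=0\ \text{ on }\R_-,\qquad \tau=0\ \text{ on }[\ell,\infty),\qquad s(\ell)=L,\\
\theta_s=-\lambda M,\qquad M_{ss}+\tfrac12\lambda^2M^3=1-q^2\qquad\text{for }0<s<L,\label{eq:elastica}\\
M(L)=M_s(L)=0.\label{eq:free}
\end{gather}
\end{subequations}
\end{definition}

The condition at $w=0$ gives $\theta(0+)=\alpha$. By Privalov's theorem, applied twice, $F$ is $C^1$ up to $(0,\ell)$. We extend $M$ by zero to the free streamline. The drag per unit span is $\rho U^2d$, where
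\[
d=\int_0^L(1-q^2)\sin\theta\,ds.
\]
By reflection, $F$ is an odd holomorphic function of $w^{-1/2}$ near infinity. Hence there is $c\in\R$ with
\begin{equation}\label{eq:inf}
F=-icw^{-1/2}+O(|w|^{-3/2}).
\end{equation}

The problem is invariant under \emph{rescaling by $r$}, which replaces $F$ by $F(r\,\cdot)$ and
\begin{equation}\label{eq:scale}
(\lambda,L,\ell,d,c,M)\quad\text{by}\quad(r^3\lambda,\ L/r,\ \ell/r,\ d/r,\ c/\sqrt r,\ M/r^2).
\end{equation}

\subsection{Force and stress functions}
Let $S$ be a primitive of $e^F$, and define the harmonic \emph{force function} $N=z-\bar S$. Since $z'=q^{-1}e^{i\theta}$ and $\overline{S'}=q^2z'$,
\begin{equation}\label{eq:dN}
N_\phi=(1-q^2)z',\qquad N_\psi=i(1+q^2)z'.
\end{equation}
In particular $N$ is constant on $[\ell,\infty)$, and we normalize $S$ so that this constant is zero. The \emph{stress function} is
\[
\Phi=\tfrac12|z|^2-\re\int S\,dz,\qquad d\Phi=N\cdot dz,\qquad\Delta\Phi=2|z'|^2,
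\]
normalized by $\Phi(\ell)=0$. It is the Airy function of the momentum flux, and is closely related to the Schwarz potential~\cite{Shapiro}. We also write
\begin{gather*}
\tilde z=z-w,\qquad\tilde N=N-2i\psi,\qquad V=\re N,\qquad v(r)=-V(-r),\\
h=z+S-2w+id,\qquad H=\im h=\im\tilde N+d.
\end{gather*}
The function $H$ measures the flow force relative to the uniform stream. Under \eqref{eq:scale}, the functions $z,S,N,h$ are divided by $r$ and $\Phi$ by $r^2$.

\begin{lemma}[Boundary identities]\label{lem:id}
On $\R_+$ we have
\begin{equation}\label{eq:bdry}
\begin{gathered}
N=\bigl(M_s+\tfrac i2\lambda M^2\bigr)e^{i\theta},\qquad\Phi=M,\\
N\cdot N_\psi=\lambda M^2\cosh\tau,\qquad\Phi_\psi=\frac{\lambda M^2}{2q}.
\end{gathered}
\end{equation}
On the axis we have $N(-r)=-v(r)-id$, $H(-r)=0$, and $v'(r)=-2\sinh\tau(-r)$. Moreover,
\begin{equation}\label{eq:clamp}
v(0)\sin\alpha-d\cos\alpha=\tfrac12\lambda M(0)^2\ge0,\qquad d=\pi c^2.
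\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dN} and \eqref{eq:elastica}, both sides of the first identity have $s$-derivative $(1-q^2)e^{i\theta}$, and both vanish at $s=L$. The other identities in \eqref{eq:bdry} follow from it. It also follows that $\im N(0)=-d$. Since $\theta=0$ on $\R_-$, \eqref{eq:dN} gives the statements on the axis.

The first part of \eqref{eq:clamp} is the value of $N(0)\cdot ie^{i\alpha}$. Finally,
\[
h'=2\cosh F-2=-c^2/w+O(|w|^{-2}),
\]
while $H=0$ on $\R_-$ and $H=d$ on $[\ell,\infty)$. Integration over a large semicircle gives Levi-Civita's formula $d=\pi c^2$.
\end{proof}

Both $\tilde z'=e^{-F}-1$ and $S'-1=e^F-1$ solve $X^2=h'(X+1)$. Therefore
\begin{equation}\label{eq:root}
|\nabla\tilde N|^2=2|\tilde z'|^2+2|S'-1|^2\le4\bigl(|h'|+|h'|^{1/2}\bigr)^2.
\end{equation}

\section{Flow force and maximum principles}\label{sec:max}

The pressure and the curvature are not known to have a sign. The next lemma provides a substitute, valid for every equilibrium.

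\begin{lemma}[Positivity of the flow force]\label{lem:pos}
We have $H>0$ in $\HH$, and
\begin{equation}\label{eq:poisson}
h'(w)=\frac1\pi\int_0^\infty\frac{H(t)}{(t-w)^2}\,dt .
\end{equation}
Moreover $c>0$, $\tau<0$ on $\R_-$, and $v$ is nonnegative and increasing.
\end{lemma}

\begin{proof}
The function $H$ is bounded, harmonic, and nonconstant, and it is nonnegative on $\R\setminus(0,\ell)$. If it takes a negative value, it has a negative minimum at a point of $(0,\ell)$. At that point Hopf's lemma gives
\[
0=H_\phi=-2\sinh\tau\sin\theta,\qquad0<H_\psi=2\cosh\tau\cos\theta-2.
\]
The inequality forces $\tau\ne0$, and hence $e^{i\theta}=1$. But then \eqref{eq:bdry} gives $H=d+\lambda M^2/2\ge0$, a contradiction. Thus $H>0$ in $\HH$, and \eqref{eq:poisson} follows from the Poisson formula.

In particular $h'>0$ on $\R_-$, so $\tau$ does not vanish there. Since $\tau\to-\infty$ at the origin, it is negative. By \eqref{eq:poisson}, $r^2h'(-r)$ is positive and increasing, so \eqref{eq:inf} rules out $c=0$. Hence $c>0$. The statement about $v$ follows from Lemma~\ref{lem:id}.
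\end{proof}

We measure the deviation from the uniform stream at scale $r$ by
\[
\eps(r)=\sqrt{h'(-r)}=2\sinh\bigl(\tfrac12|\tau(-r)|\bigr).
\]
By \eqref{eq:poisson},
\begin{equation}\label{eq:harnack}
\eps(r)\text{ decreases from $\infty$ to $0$,}\qquad r\eps(r)\text{ increases.}
\end{equation}

\begin{lemma}[Subharmonicity across the fiber]\label{lem:sub}
The even extensions of $\Phi$ and $|N|$ are subharmonic in $\C\setminus(-\infty,0]$. If $A>|N(-r)|$, the even extension of $\max\{|N|,A\}$ is subharmonic in $|w|<r$.
\end{lemma}

\begin{proof}
For $\delta>0$, the functions $\Phi$ and $(|N|^2+\delta)^{1/2}$ are subharmonic in $\HH$ and $C^1$ up to $\R_+$. Their $\psi$-derivatives on $\R_+$ are nonnegative by \eqref{eq:bdry}. This proves the first assertion. Since $|N|^2=v^2+d^2$ on the axis, Lemma~\ref{lem:pos} shows that $\max\{|N|,A\}$ is constant near $[-r,0]$.
\end{proof}

\begin{lemma}[Bound for the speed]\label{lem:speed}
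If $\eps(1)\le K$ and $|\lambda M|\le K$ for $0\le\phi\le3$, then $q\le C(K)$ in $D_2$.
\end{lemma}

\begin{proof}
A boundary point with $\tau>0$ lies in $(0,\ell)$. If it also lies in $[0,3]$, then $\tau_\psi=\theta_\phi=-\lambda M/q\ge-K$ there. Hence the even extension of $\max\{\tau,0\}+K|\psi|$ is subharmonic in $|w|<3$. By \eqref{eq:poisson} and \eqref{eq:root}, $q\le C(K)\psi^{-2}$ in $D_3$. The mean value inequality completes the proof.
\end{proof}

\begin{lemma}[Energy identity]
If $\chi\in C_c^\infty(\C)$ is even in $\psi$, then
\begin{multline}\label{eq:green}
\iint\chi|\nabla\tilde N|^2+\int_0^\infty\chi\,N\cdot N_\psi\,d\phi\\
=\frac12\iint|\tilde N|^2\Delta\chi+2\int_0^\infty\chi(H-d)\,d\phi+d\int_{-\infty}^0\chi h'\,d\phi.
\end{multline}
\end{lemma}

\begin{proof}
Apply Green's formula to $\frac12|\tilde N|^2$. Its $\psi$-derivative equals $N\cdot N_\psi-2(H-d)$ on $\R_+$ and $-dh'$ on $\R_-$. The origin contributes nothing, because $|\nabla N|=O(|w|^{-1/2})$ there.
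\end{proof}

\section{Uniform estimates and the parabolic far field}\label{sec:est}

We now show that smallness of the single number $\eps(r)$ controls the equilibrium up to the fiber at scale $r$. Summing over scales then relates $\eps(r)$ to the drag.

\subsection{Estimates at one scale}
For a test function $\chi(\phi)$ on $\R_+$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\Bigl|\int\chi\,f\cdot\tilde z'\,d\phi\Bigr|\le C\|\chi\|_{C^1}\|f\|_{W^{1,2}(B)}\|\tilde z'\|_{L^2(B)}.
\end{equation}
Here $B$ is a half-disc whose diameter contains the support of $\chi$, and $C$ depends on the distance from this support to the curved boundary. Also, \eqref{eq:bdry} gives $M_\phi=N\cdot z'$ on $\R_+$, so that
\begin{equation}\label{eq:moment}
\int\chi V\,d\phi=-\int\chi'M\,d\phi-\int\chi\,\tilde N\cdot\tilde z'\,d\phi.
\end{equation}

\begin{prop}\label{prop:flat}
There is $\eps_1\in(0,1]$ such that, if $\lambda\ge1$ and $\eps:=\eps(1)\le\eps_1$, then $\sup_{D_3}|N|\le C$ and
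\begin{equation}\label{eq:energy}
\|\tilde N\|_{W^{1,2}(D_3)}^2+\lambda\int_0^3M^2\cosh\tau\,d\phi+v(1)^2+d\le C\eps^2.
\end{equation}
Moreover, for $\chi\in C_c^1((\frac12,2))$,
\begin{equation}\label{eq:weak}
\Bigl|\int\chi V\,d\phi\Bigr|\le C\|\chi\|_{C^1}\,\eps\,(\eps+\lambda^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
Put $n=N(-1)=-v(1)-id$, $\delta=\eps(\eps+|n|)$, and $Q_k=(-k,k)\times(0,k)$.

We first use positivity alone. By \eqref{eq:poisson} and the Poisson formula,
\begin{equation}\label{eq:L1}
\psi|h'|\le H,\qquad\int_{-8}^8H(\phi+i\psi)\,d\phi\le C\eps^2\quad(0\le\psi\le8).
\end{equation}
Also $|h'|\le C_K\eps^2$ on each compact subset $K$ of $\overline\HH\setminus[0,\infty)$. By \eqref{eq:root}, it follows that $|\tilde N-n|+|\nabla\tilde N|\le C_K\eps$ on such sets, and that
\[
\psi|\nabla\tilde N|\le C\bigl(H+\sqrt{\psi H}\bigr)\quad\text{in }\HH .
\]
Integrating downward from $\psi=8$, we obtain
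\begin{equation}\label{eq:L1N}
\iint_{Q_8}\bigl(|\tilde N-n|+\psi|\nabla\tilde N|\bigr)\le C\eps.
\end{equation}
Lemma~\ref{lem:sub} with $r=8$ and the mean value inequality now give
\begin{equation}\label{eq:sup}
\sup_{D_7}\bigl(|N|+H\bigr)\le C(1+|n|).
\end{equation}
By Hardy's inequality in $\psi$, \eqref{eq:L1}, and \eqref{eq:sup},
\begin{equation}\label{eq:L2N}
\iint_{Q_4}|\tilde N-n|^2\le C\eps^2+C\iint_{Q_4}(H^2+\psi H)\le C\delta.
\end{equation}

Next, apply \eqref{eq:green} with $\chi\ge0$ supported in $|w-2|<3/2$ and equal to one on $|w-2|\le1$. Since $\iint\Delta\chi=0$, we may replace $|\tilde N|^2$ by $|\tilde N-n|^2+2n\cdot(\tilde N-n)$. Writing $B=\HH\cap\{|w-2|<1\}$, we find from \eqref{eq:L1}, \eqref{eq:L1N}, and \eqref{eq:L2N} that
\begin{equation}\label{eq:first}
\|\tilde N-n\|_{W^{1,2}(B)}^2+\lambda\int_1^3M^2\,d\phi+d\le C\delta.
\end{equation}

It remains to bound $\re n$. Fix $\chi_1\in C_c^\infty((\frac32,\frac52))$ with integral one, and let $g(\psi)=\int\chi_1\tilde z'(\phi+i\psi)\,d\phi$. Since $\tilde z'$ is harmonic, $g''=-\int\chi_1''\tilde z'\,d\phi$. Taylor's formula at $\psi=1$ and \eqref{eq:L1N} give $|g(0)|\le C\eps$.

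Now use \eqref{eq:moment} with $\chi_1$, splitting $\tilde N=n+(\tilde N-n)$ on both sides. By \eqref{eq:stokes}, \eqref{eq:first}, and the trace inequality,
\[
|\re n|\le C\bigl(\sqrt\delta+\delta+\eps|n|\bigr).
\]
Together with $d\le C\delta$, this gives
\[
|n|\le C\bigl(\eps+\eps|n|+\sqrt{\eps|n|}\bigr).
\]
For small $\eps_1$ we conclude that $|n|\le C\eps$. Hence $\delta\le C\eps^2$, $d\le C\eps^2$, and \eqref{eq:sup} is the required bound for $N$.

Finally, apply \eqref{eq:green} with $\chi\ge0$ supported in $|w|<4$ and equal to one on $|w|\le3$. Since $h'(-r)\le v'(r)$, the last term is at most $Cd\,v(4)\le C\eps^3$. This proves \eqref{eq:energy}. Estimate \eqref{eq:weak} follows from \eqref{eq:moment}, \eqref{eq:stokes}, and \eqref{eq:energy}.
\end{proof}

By \eqref{eq:scale} and \eqref{eq:harnack}, the hypotheses of Proposition~\ref{prop:flat} persist under rescaling by any $r\ge1$.

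\subsection{Summation over scales}

\begin{prop}\label{prop:far}
There is $\eps_0\in(0,\eps_1]$ such that, if $\lambda\ge1$ and $\eps(1)\le\eps_0$, then
\begin{equation}\label{eq:rate}
\Bigl|\log\frac{\sqrt r\,\eps(r)}{c}\Bigr|\le Cr^{-1/4}\qquad\text{for all }r\ge1.
\end{equation}
In particular, $d\asymp\eps(1)^2$.
\end{prop}

\begin{proof}
By \eqref{eq:inf}, the harmonic function $V+4c\im\sqrt w$ is bounded. It equals $V$ on $\R_+$ and has zero normal derivative on $\R_-$. The Poisson formula in the variable $\sqrt w$ gives
\[
v(r)=4c\sqrt r-\frac1\pi\int_0^\infty\frac{\sqrt r\,V(\phi)}{\sqrt\phi\,(\phi+r)}\,d\phi.
\]
Put
\[
b(r)=\tfrac12\sqrt r\,v'(r)=\sqrt r\,\eps(r)\sqrt{1+\eps(r)^2/4}.
\]
Then $b(r)\to c$ as $r\to\infty$, and differentiation gives
\[
rb'(r)=\frac1{4\pi}\int_0^\infty\frac{r(3\phi-r)}{\sqrt\phi\,(\phi+r)^3}V(\phi)\,d\phi.
\]

We split the integral by a smooth partition of unity, with one piece supported in $[0,1]$ and the others in $(r_j/2,2r_j)$, where $r_j=2^j$ and $j\ge0$. Let $r\ge1$. By \eqref{eq:energy} and the trace embedding into $L^3(0,1)$, the first piece is at most $Cb(1)/r$. By \eqref{eq:weak}, rescaled by $r_j$, the $j$th piece is at most
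\[
C\frac{rr_j}{(r+r_j)^2}\,b(r_j)\bigl(\eps(r_j)+r_j^{-3/2}\bigr).
\]
The bound for $j=0$ also covers the first piece. By \eqref{eq:harnack}, we have $b(r_j)\le2b(r)\max\{r/r_j,r_j/r\}^{1/2}$. Therefore
\begin{equation}\label{eq:logb}
\Bigl|\frac{rb'(r)}{b(r)}\Bigr|\le C\sum_{j\ge0}\min\Bigl\{\frac r{r_j},\frac{r_j}r\Bigr\}^{1/2}\bigl(\eps(r_j)+r_j^{-3/2}\bigr),
\end{equation}
where $C$ does not depend on $\eps_0$.

The right-hand side is at most $C\eps_0+Cr^{-1/2}$. Choose $\eps_0$ so that $C\eps_0\le1/4$. Integration gives $b(r)\le Cb(1)r^{1/4}$, and hence $\eps(r)\le Cr^{-1/4}$. Substituting this into \eqref{eq:logb} bounds its left-hand side by $Cr^{-1/4}$. Integrating from $r$ to $\infty$ proves \eqref{eq:rate}.
\end{proof}

\begin{corollary}[Parabolic asymptotics]\label{cor:par}
As $r\to\infty$, uniformly over all equilibria with $\lambda\ge1$ and $\eps(1)\le\eps_0$,
\[
\frac{\tilde z(rw)}{c\sqrt r}\rightharpoonup2i\sqrt w,\qquad\frac{\tilde N(rw)}{c\sqrt r}\rightharpoonup-4\im\sqrt w\qquad\text{in }W^{1,2}(D_3),
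\]
and $d^{-1}H(r\phi)\,d\phi\to d\phi$ vaguely on $\R_+$.
\end{corollary}

\begin{proof}
Take any sequence of such equilibria and of scales $r\to\infty$. By \eqref{eq:energy}, rescaled by $r$, and \eqref{eq:rate}, the gradients of both quotients are bounded in $L^2(D_3)$.

The functions $\sqrt r\,\tilde z'(rw)/c$ and $\sqrt r\,(S'(rw)-1)/c$ are locally bounded in $\C\setminus[0,\infty)$, by \eqref{eq:poisson} and \eqref{eq:root}. On $\R_-$ they converge to $\pm i/\sqrt w$ by \eqref{eq:rate}. Vitali's theorem therefore identifies the limits up to constants. Integration along the axis, using $v(1)\le Cc$, gives $\tilde z(-r)\sim-2c\sqrt r$ and $\tilde N(-r)\sim-4c\sqrt r$. This fixes the constants.

Finally, for each $t>0$,
\[
\int_0^\infty\frac{d^{-1}H(r\phi)}{(\phi+t)^2}\,d\phi=\frac{r\,\eps(rt)^2}{c^2}\to\frac1t=\int_0^\infty\frac{d\phi}{(\phi+t)^2}.
\]
The last assertion follows from the continuity theorem for Stieltjes transforms of positive measures.
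\end{proof}

\section{The size of the tip region}\label{sec:tip}

Proposition~\ref{prop:far} reduces the drag law to locating the scale at which the flow becomes nearly uniform. We show that this scale is comparable to the bending length.

\subsection{The flexible limit}
The limiting flow below need not have a smooth boundary, so we require a lemma on boundary values. Its last step is familiar from the theory of reflectionless Herglotz functions. For a function $f$ on $\HH$, we say that $f\to f_0$ \emph{at the boundary} if, as $\delta\downarrow0$, $f(\phi+i\delta t)\to f_0(\phi)$ locally in measure on $\R_+\times(1,2)$.

\begin{lemma}\label{lem:trace}
Let $u$ be subharmonic in $\C\setminus(-\infty,0]$, even in $\psi$, and smooth in $\HH$. Let $2\nu$ be the restriction of the measure $\Delta u$ to $\R_+$, and let $m\ge0$ be the density of the absolutely continuous part of $\nu$. Then $\nabla u\to(g,m)$ at the boundary for some almost everywhere finite $g$. The $L^1_{\rm loc}$ trace of $u$ on $\R_+$ is constant if and only if $g=0$ almost everywhere.
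\end{lemma}

\begin{proof}
We work in a small disc centered on $\R_+$. Let $\mu$ be the restriction of $\Delta u$ to its upper half. The Riesz decomposition gives $u=k-G$ in the upper half-disc, where
\begin{align*}
G&=\frac1{2\pi}\int\log\frac{|w-\bar w'|}{|w-w'|}\,d\mu(w'),\\
k&=k_0+\frac1\pi\int\log|w-t|\,d\nu(t)+\frac1\pi\int\log|w-\bar w'|\,d\mu(w'),
\end{align*}
and $k_0$ is harmonic and even. Put $g_1(\phi)=\pi^{-1}\int|\phi-w'|^{-2}\im w'\,d\mu(w')$. This function is integrable.

For a unit point mass,
\[
|\nabla G|=\frac{\im w'}{\pi|w-w'||w-\bar w'|}.
\]
The integral of $|\nabla G(\phi+i\delta t)|$ over $\R\times(1,2)$ is then a bounded function of $\delta/\im w'$. Dominated convergence with respect to $\mu$ shows that $\nabla G(\phi+i\delta t)\to(0,g_1)$ in $L^1$. Similarly, $G$ has trace zero.

Next, $k_\psi-(k_0)_\psi$ is the Poisson integral of $\nu+g_1\,d\phi$. Thus, on a smaller half-disc, the holomorphic function $f=k_\phi-ik_\psi$ satisfies $\im f\le A$ for some $A>0$. By Fatou's theorem it has finite limits $g-i(m+g_1)$ almost everywhere. This proves the convergence.

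If the trace of $u$ is constant, then $k$ extends by odd reflection after subtracting that constant, and $g=0$. Conversely, suppose that $g=0$. Then $\arg(f-2iA)$ is a bounded harmonic function equal to $-\pi/2$ almost everywhere on the diameter. Hence $\log(f-2iA)$ extends holomorphically across the diameter, and $k_\phi=0$ there. So the trace is constant.
\end{proof}

\begin{prop}[Upper bound for the tip region]\label{prop:upper}
There is $\lambda_0$ such that every equilibrium with $\eps(1)=\eps_0$ has $\lambda\le\lambda_0$.
\end{prop}

\begin{proof}
Suppose that there are equilibria with $\eps(1)=\eps_0$ and $\lambda_n\to\infty$. By Proposition~\ref{prop:far}, we may assume that $d_n\to d>0$.

Proposition~\ref{prop:flat}, applied at every scale $r\ge1$, bounds $N_n$ in $L^\infty\cap W^{1,2}(D_r)$. It also gives $M_n\to0$ in $L^2(0,r)$. Since $|\nabla\Phi_n|=|N_n||z_n'|$, the functions $\Phi_n$ are bounded in $W^{1,2}(D_r)$ as well. We pass to a subsequence along which $z_n,N_n,\Phi_n$ converge weakly in these spaces and $F_n$ converges locally uniformly in $\HH$, and we drop the index for the limits. Then:
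\begin{itemize}
\item \eqref{eq:dN} and $d\Phi=N\cdot dz$ hold in $\HH$;
\item the trace of $\Phi$ on $\R_+$ is zero, and $\im N=-d$ on $\R_-$;
\item with $P=\frac12|N|^2$, the even extensions of $\Phi$, $P$, and $P^2$ are subharmonic in $\C\setminus(-\infty,0]$, by Lemma~\ref{lem:sub};
\item the conclusions of Corollary~\ref{cor:par} hold, because they are uniform in $n$.
\end{itemize}

We claim that $|N|$ is constant on $\R_+$. By \eqref{eq:dN},
\[
P_\phi=(1-q^2)\Phi_\phi,\qquad P_\psi=(1+q^2)\Phi_\psi,\qquad q|\nabla\Phi|=|N|.
\]
Hence $|\nabla(P-\Phi)|=q|N|$, and we can eliminate $q$:
\begin{align}
(P^2)_\phi&=\bigl(|N|^2-|\nabla(P-\Phi)|^2\bigr)\Phi_\phi,\label{eq:P1}\\
P_\psi^2&\ge4q^2\Phi_\psi^2=4|N|^2+4\Phi_\phi\,(P-\Phi)_\phi.\label{eq:P2}
\end{align}
By Lemma~\ref{lem:trace}, $\nabla P$ and $\nabla\Phi$ have finite limits at the boundary, and $\Phi_\phi\to0$. Thus \eqref{eq:P1} gives $(P^2)_\phi\to0$. Applying the lemma to $P^2$, we find that $|N|=a$ on $\R_+$ for a constant $a\ge0$. Moreover, \eqref{eq:P2} shows that the measure $\nu$ associated with $P$ satisfies $\nu\ge2a\,d\phi$.

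We next show that $a=0$. For even test functions $\chi$ supported away from $(-\infty,0]$, the definition of $\nu$ reads
\[
\iint\chi|\nabla N|^2+\int\chi\,d\nu=\iint P\Delta\chi.
\]
For an equilibrium, \eqref{eq:green} differs from this identity only by terms that are affine in $N$, and these pass to the weak limit. Hence \eqref{eq:green} holds for the limit, with $d\nu$ in place of $N\cdot N_\psi\,d\phi$.

Fix an even $\chi\ge0$ supported in $|w-2|<1$ with $\int\chi\,d\phi>0$. Use the test function $\chi(w/r)$ and divide by $r$. With $N^r(w)=r^{-1/2}\tilde N(rw)$, we obtain
\[
\iint\chi|\nabla N^r|^2+2a\int\chi\,d\phi\le\frac12\iint|N^r|^2\Delta\chi+2\int\chi\,\bigl(H(r\phi)-d\bigr)\,d\phi.
\]
As $r\to\infty$, Corollary~\ref{cor:par} gives $N^r\rightharpoonup N^\infty=-4c\im\sqrt w$, and the last term tends to zero. Since $N^\infty$ is harmonic and vanishes on $\R_+$, the right-hand side converges to $\iint\chi|\nabla N^\infty|^2$. Weak lower semicontinuity gives $a=0$.

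The trace of $\im N$ therefore equals $-d$ on $\R_-$ and $0$ on $\R_+$. This is impossible, because the trace of a function in $W^{1,2}(D_1)$ cannot have a jump.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
If $\lambda=1$ and $L\ge1$, then $\eps(1)\ge\alpha/C$.
\end{prop}

\begin{proof}
We may assume that $\eps=\eps(1)$ is less than $\eps_1$ and less than a small absolute multiple of $\alpha$. By Proposition~\ref{prop:flat}, $M^2\le2|N|\le C$ for $\phi\le3$. So Lemma~\ref{lem:speed} gives $q\le C$ in $D_2$. Hence there is an absolute $s_1\in(0,1]$ such that $\phi(s_1)\le1$. By \eqref{eq:energy},
\[
\int_0^{s_1}M^2\,ds\le C\eps^2.
\]
It follows that $|\theta-\alpha|\le\alpha/2$ on $[0,s_1]$.

Testing \eqref{eq:elastica} with a fixed nonnegative bump function $\chi$ on $(0,s_1)$ gives $|\int\chi(1-q^2)\,ds|\le C\eps$. Since $q\le C$, we deduce that $\phi(s_1)=\int_0^{s_1}q\,ds\ge\phi_1$ for an absolute $\phi_1>0$. On $(0,\phi_1)$ we therefore have
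\[
\im\tilde z'=q^{-1}\sin\theta\ge\alpha/C.
\]
Apply \eqref{eq:stokes} with $f=i$ and a fixed bump function on $(0,\phi_1)$. Together with \eqref{eq:energy}, this gives $\alpha\le C\eps$.
\end{proof}

\section{Global continuation and the drag law}\label{sec:global}

We use the continuation principle of Leray and Schauder in the following form \cite[Theorem~3.2]{Rab}.

\begin{theorem}\label{thm:LS}
Let $X$ be a Banach space, and let $\mathcal K:[0,\infty)\times X\to X$ be continuous and compact on bounded sets, with $\mathcal K(0,\cdot)=0$. Then the solution set of $\Theta=\mathcal K(\lambda,\Theta)$ has an unbounded connected subset containing $(0,0)$.
\end{theorem}

\subsection{The solution continuum}
Fix $\alpha$ and normalize $L=1$. Levi-Civita's map $w=\frac\ell4(\xi+\xi^{-1})^2$ takes the part of the unit disc in the fourth quadrant onto $\HH$. The fiber corresponds to $\xi=e^{-i\sigma}$ and $\phi=\ell\cos^2\sigma$, with $0\le\sigma\le\pi/2$. Let
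\[
X=\{\Theta\in C^{1/2}([0,\pi/2]):\Theta(\pi/2)=0\}.
\]
Extend $\Theta\in X$ to the circle so that it is even about $0$ and odd about $\pi/2$. Let $\omega$ be holomorphic in the disc, with $\re\omega=\Theta$ on the circle and $\omega(0)=0$. By Privalov's theorem, $\omega$ is H\"older continuous up to the circle. We set
\begin{equation}\label{eq:LC}
iF=\frac{4\alpha}\pi\arctan\xi+\omega(\xi).
\end{equation}
On the fiber we then have $\theta=\alpha+\Theta$ and
\[
q=\Bigl(\frac{\cos\sigma}{1+\sin\sigma}\Bigr)^{2\alpha/\pi}e^{\im\omega},\qquad s(\sigma)=\ell\int_\sigma^{\pi/2}\frac{\sin2\sigma'}{q}\,d\sigma'.
\]
We choose $\ell$ so that $s(0)=1$. All the conditions on $F$ in the definition of an equilibrium now hold, except the relation $\theta_s=-\lambda M$.

Regard $q$ as a continuous function of $s$, and solve the second equation of \eqref{eq:elastica} with the data \eqref{eq:free}. The solution exists on $[0,1]$, because the derivative of $\frac12M_s^2+\frac18\lambda^2M^4$ is $(1-q^2)M_s$. Define
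\[
\mathcal K(\lambda,\Theta)(\sigma)=-\lambda\int_0^{s(\sigma)}M\,ds.
\]
Since $\alpha\le\pi/2$, this operator maps bounded sets to bounded sets of Lipschitz functions. It is continuous into $C^0$, and hence into $X$. Its fixed points are equilibria. Theorem~\ref{thm:LS} therefore gives an unbounded continuum $\mathcal C_\alpha$ of equilibria that starts from the rigid fiber.

\subsection{Compactness}
Compactness can fail only if an arc of the fiber shrinks to a point in the potential plane. This phenomenon was analyzed for conformal immersions of the disc in~\cite{DMR}. Here the elastic equations confine it to the clamp.

We say that a sequence of equilibria \emph{closes a pocket} if $\lambda_n\to\lambda\in(0,\infty)$, the fibers converge in $C^2([0,1])$ to a curve $z(s)$, and there is $s_*\in(0,1]$ with
\[
q_n\to0\ \text{ in }L^1(0,s_*),\qquad z(s_*)\in(-\infty,0].
\]
The two halves of the limiting fiber then meet on the upstream axis and enclose fluid at rest.

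\begin{prop}\label{prop:compact}
If $(\lambda_n,\Theta_n)\in\mathcal C_\alpha$, $\lambda_n$ is bounded, and $\|\Theta_n\|_X\to\infty$, then a subsequence closes a pocket. On $[0,s_*]$ the limit satisfies
\begin{equation}\label{eq:pocket}
N_s=e^{i\theta},\qquad y\ge0,\qquad\re N\le0,\qquad\im N\le0,\qquad N\ne0,
\end{equation}
where $N$ is given by the first formula in \eqref{eq:bdry}.
\end{prop}

\begin{proof}
In this proof $C$ may depend on $\sup\lambda_n$. We first derive uniform bounds, omitting the index $n$. The Poisson formula gives
\[
\tau(-r)=\frac1\pi\int_0^\ell\frac{\sqrt r\,\tau(\phi)}{\sqrt\phi\,(\phi+r)}\,d\phi,\qquad\int_0^\ell\frac{\tau}{\sqrt\phi}\,d\phi=-\pi c<0.
\]
Since $\int_0^\ell e^{-\tau}\,d\phi=1$, Jensen's inequality for the probability measure $d\phi/(2\sqrt{\ell\phi})$ gives $\ell<e/2<2$. The same normalization bounds the negative part of $\tau$ in $L^3(0,\ell)$. Hence $c$ and $\eps(1)$ are bounded.

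Because $H=d$ on $[\ell,\infty)$, \eqref{eq:poisson} now bounds $h'$ for $2\le|w|\le4$. As $N(2)=0$, \eqref{eq:root} bounds $N$ there. Lemma~\ref{lem:sub} and the maximum principle give $|N|\le C$ in $D_4$, and so $|M_s|+|M|\le C$. By Lemma~\ref{lem:speed} and \eqref{eq:green},
\[
q\le C\ \text{ in }D_2,\qquad\|\nabla N\|_{L^2(D_3)}\le C.
\]
Along a subsequence, therefore, $\lambda_n\to\lambda$, $M_n\to M$ in $C^1([0,1])$, the fibers converge in $C^2$, and $\phi_n(s)\to\phi(s)$ uniformly.

If $\lambda=0$, or if $\phi(s)$ is strictly increasing, then $\Theta_n$ converges uniformly in $\sigma$. For large $n$ it then lies within $\pi/8$ of a fixed smooth function. By Zygmund's exponential estimate for conjugate functions \cite[Chapter~VII, Theorem~2.11]{Zyg}, $e^{-\im\omega_n}$ is bounded in $L^2$. So $\Theta_n'$ is bounded in $L^2$ and $\Theta_n$ is bounded in $X$, contrary to hypothesis.

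Thus $\lambda>0$, and $\phi(s)$ equals a constant $\phi_0$ on a maximal interval $[s_0,s_*]$ of positive length. On this interval $q_n\to0$ in $L^1$. Hence $M_{ss}+\frac12\lambda^2M^3=1$ there, and $M\not\equiv0$.

Choose $\delta_n\to0$ with $\delta_n>2\|\phi_n-\phi\|_\infty$. The Courant--Lebesgue lemma gives half-discs $\Omega_n$, centered at $\phi_0$ with radii $\varrho_n\in(\delta_n,\sqrt{\delta_n})$, whose semicircles $\Gamma_n$ satisfy $\int_{\Gamma_n}|\nabla N_n|\,|dw|\to0$. The parts of the fibers lying on the diameters contain $[s_0,s_*]$ and converge to it. If $\phi_0>0$, Green's formula and \eqref{eq:bdry} give
\[
\frac{\lambda_n}2\int_{s_0}^{s_*}M_n^2\,ds+\iint_{\Omega_n}|\nabla N_n|^2\le\int_{\Gamma_n}|N_n||\nabla N_n|\,|dw|\to0,
\]
a contradiction. Hence $\phi_0=0$ and $s_0=0$.

Since $|z'|\le|\nabla N|$, the length of $z_n(\Gamma_n)$ tends to zero. One end of this curve lies on $\R_-$. The other converges to $z(s_*)$, because any part of the free streamline on the diameter has length at most $\varrho_n$. So the sequence closes a pocket.

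On $[0,s_*]$ we have $N=z-v(0)-id$ in the limit, and $y=H\ge0$. The maximum of $y$ on this arc is positive, since $\theta(0)=\alpha$. For large $n$, the harmonic function $y_n$ therefore attains its maximum over $\overline{\Omega_n}$ at an interior point of the fiber lying in the open diameter. At that point $\partial_\phi y_n=0$ and $\partial_\psi y_n\le0$. So $e^{i\theta_n}=-1$, and $\im N_n\le0$ by \eqref{eq:bdry}. In the limit, $0<\max y\le d$.

If $\max x>0$, the same argument applied to $x_n$ gives $e^{i\theta_n}=i$ and $\max x\le v(0)$. Otherwise this inequality is trivial. Thus $N$ stays in the closed third quadrant. It is nonzero at both ends of the arc, where $\im N=-d$. It is also nonzero in between, since a regular curve in a quadrant cannot pass through the vertex.
\end{proof}

\begin{lemma}[Exclusion of pockets]\label{lem:pocket}
In the situation of Proposition~\ref{prop:compact}, we have $\theta>\pi$ somewhere on $[0,s_*]$, and $\alpha>\pi/4$.
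\end{lemma}

\begin{proof}
Rescale so that $\lambda=1$, and write $N=|N|e^{i\beta}$ with $\pi\le\beta\le3\pi/2$. By \eqref{eq:bdry} and \eqref{eq:pocket},
\[
\kappa_s=|N|\cos(\beta-\theta),\qquad\kappa^2=2|N|\sin(\beta-\theta),\qquad\beta_s\le0,
\]
and $\frac12|N|^2-\kappa$ is constant. By continuity, $0\le\beta-\theta\le\pi$. Consequently
\[
\pi\le\beta\le\pi+\alpha,\qquad0\le\theta\le\pi+\alpha.
\]
Let $s_1$ be the first positive zero of $y$. Since $y_s=\sin\theta$, there are points arbitrarily close to $s_1$ with $\theta>\pi$. This proves the first assertion and shows that $\theta(s_1)\ge\pi$.

Suppose now that $\alpha\le\pi/4$. The zeros of $\kappa$ are simple, because $N\ne0$. Let $(a,b)$ be the last maximal subinterval of $(0,s_1)$ on which $\kappa<0$. Either $a=0$, or $\beta-\theta=\pi$ at $a$. In both cases $\theta(a)\le\alpha$. The angle $\theta$ increases on $(a,b)$ to a value $\theta_b\in[\pi,\pi+\alpha]$, and it decreases on $(b,s_1)$.

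We have $\kappa_s(a)<0<\kappa_s(b)$. So $\kappa$ attains its minimum $-\mu$ over $[a,s_1]$ at some $s_c\in(a,b)$. There $N=\frac i2\mu^2e^{i\theta_c}$, where $\theta_c=\theta(s_c)\in[\pi/2,3\pi/4]$. Since $\frac12|N|^2-\kappa$ is constant, $|N|\ge\mu^2/2$ on $[a,s_1]$. We shall use the identity
\begin{equation}\label{eq:support}
\tfrac12\kappa(s)^2=N(s')\cdot ie^{i\theta(s)}+\int_{s'}^s\sin\bigl(\theta(t)-\theta(s)\bigr)\,dt,
\end{equation}
which follows from $N_s=e^{i\theta}$.

Taking $s'=s_c$ gives $\kappa^2\le\mu^2\cos(\theta-\theta_c)$ on $(a,b)$. By H\"older's inequality, the rise of $y$ while $\theta$ increases from $\theta(a)$ to $\pi$ is at least
\[
\frac1\mu\int_{\pi/4}^\pi\frac{\sin\theta\,d\theta}{\sqrt{\cos(\theta-\theta_c)}}\ge\frac{(1+2^{-1/2})^{3/2}}{\mu\,\bigl|\int_{\pi/4}^\pi e^{i\theta}\sin\theta\,d\theta\bigr|^{1/2}}>\frac{1.85}\mu.
\]
Here the last integral equals $-\frac14+i(\frac{3\pi}8+\frac14)$.

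From the point where $\theta=\pi$ until $s_1$, we have $\kappa^2\ge\mu^2\sin(\theta_b-\theta)$. Before $b$, this follows from $\theta_b-\theta\le\beta-\theta\le\alpha$. After $b$, it follows from \eqref{eq:support} with $s'=b$, since $N(b)=|N(b)|e^{i\theta_b}$. Hence the subsequent descent of $y$ is at most
\begin{align*}
\frac2\mu\int_0^{\pi/4}\frac{\sin(\frac\pi4-t)}{\sqrt{\sin t}}\,dt&\le\frac{\sqrt2}\mu\int_0^{\pi/4}\frac{(1-\sin t)\cos t}{\sqrt{\sin t}}\,dt\\
&=\frac{2^{5/4}-\frac23\,2^{-1/4}}\mu<\frac{1.82}\mu.
\end{align*}
Thus $y(s_1)>y(a)\ge0$, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Main result]\label{thm:main}
Let $0<\alpha\le\pi/2$.
\begin{enumerate}
\item[(a)] \emph{(Drag law)} Every equilibrium with $\lambda L^3\ge1$ satisfies $\lambda^{1/3}d\asymp\alpha^2$. Equivalently, whenever $\rho U^2L^3\ge2E$, its drag obeys
\[
C^{-1}\alpha^2E^{1/3}\rho^{2/3}U^{4/3}\le\rho U^2d\le C\alpha^2E^{1/3}\rho^{2/3}U^{4/3}.
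\]
\item[(b)] \emph{(Shape)} Take the bending length as the unit, so that $\lambda=1$. Uniformly over all equilibria,
\[
\lim_{r\to\infty}\frac1{d\,r^2}\int_0^r\Bigl|z(\phi)-\phi-2i\sqrt{d\phi/\pi}\Bigr|^2\,d\phi=0.
\]
Moreover, for each $s_0>0$ we have $|\kappa|+|\kappa_s|\le C(s_0)$ for $s\le\min\{s_0,L\}$.
\item[(c)] \emph{(Existence)} At least one of the following alternatives holds:
\begin{enumerate}
\item[(i)] $\mathcal C_\alpha$ contains an equilibrium for every $\lambda\ge0$;
\item[(ii)] a sequence in $\mathcal C_\alpha$ closes a pocket, and $\theta>\pi$ somewhere on the limiting fiber.
\end{enumerate}
If $\alpha\le\pi/4$, then {\rm(i)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b), rescale so that $\lambda=1$. Let $R$ be the least $r\ge1$ with $\eps(r)\le\eps_0$. If $R>1$, then $\eps(R)=\eps_0$, and Proposition~\ref{prop:upper}, rescaled by $R$, gives $R^3\le\lambda_0$. Thus $1\le R\le C$ in all cases.

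Propositions~\ref{prop:flat} and~\ref{prop:far}, rescaled by $R$, give
\[
d\asymp\eps(R)^2\le1,\qquad v(0)\le v(R)\le C\sqrt d.
\]
By \eqref{eq:clamp}, $\sqrt d\cos\alpha\le C\sin\alpha$. Together with $d\le C$, this gives $d\le C\alpha^2$. If $L\ge1$, then either $\eps(R)=\eps_0$, or $R=1$ and Proposition~\ref{prop:lower} applies. In both cases $d\ge\alpha^2/C$. This proves (a).

The limit in (b) follows from Corollary~\ref{cor:par}, rescaled by $R$, and the compactness of the trace map into $L^2(0,1)$. Since $s(\phi)\ge|z(\phi)|$, it implies that $s(r)\ge r/4$ for $r\ge C$. Proposition~\ref{prop:flat}, rescaled by $r$, gives $|N|\le Cr$ in $D_{3r}$. The curvature bound now follows from \eqref{eq:bdry}.

Finally, if $\lambda$ is unbounded on $\mathcal C_\alpha$, then (i) holds by connectedness. Otherwise $\|\Theta\|_X$ is unbounded on $\mathcal C_\alpha$. Proposition~\ref{prop:compact} and Lemma~\ref{lem:pocket} then give (ii) and $\alpha>\pi/4$.
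\end{proof}

\begin{remark}
Part (b) says that, far from the clamp, the fiber and its free streamline follow the parabola $y^2=4dx/\pi$ in mean square. Parts (a) and (b) apply in particular to every non-overlapping flow past the straight fiber $\alpha=\pi/2$. Three questions remain open: whether (ii) can occur for $\alpha>\pi/4$, whether $z$ is injective along $\mathcal C_\alpha$, and whether $\lambda^{1/3}d$ has a limit as $\lambda L^3\to\infty$.
\end{remark}

\section{An explicit example}\label{sec:ex}

We close with the starting point of $\mathcal C_{\pi/2}$. It confirms the normalizations and shows that the lower bound in Theorem~\ref{thm:main}(a) needs a restriction on $\lambda L^3$.

\begin{example}
For $\lambda=0$ and $\alpha=\pi/2$, formula \eqref{eq:LC} with $\omega=0$ is Kirchhoff's flow past a flat plate. It satisfies
\[
c=\sqrt\ell,\qquad d=\pi\ell=\frac{2\pi L}{4+\pi}.
\]
\end{example}

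\begin{proof}[Verification of the example]
At infinity $\xi\sim\frac12\sqrt{\ell/w}$ and $F\sim-2i\xi$, so $c=\sqrt\ell$. On the plate $q=\cos\sigma/(1+\sin\sigma)$, and hence
\[
L=\ell\int_0^{\pi/2}\frac{\sin2\sigma}q\,d\sigma=\frac{4+\pi}2\,\ell,\qquad d=\ell\int_0^{\pi/2}\Bigl(\frac1q-q\Bigr)\sin2\sigma\,d\sigma=\pi\ell.
\]
This agrees with \eqref{eq:clamp}, and the drag $\rho U^2d$ is quadratic in $U$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASZ02} S. Alben, M. Shelley, and J. Zhang, \emph{Drag reduction through self-similar bending of a flexible body}, Nature 420 (2002), 479--481.
\bibitem{ASZ04} S. Alben, M. Shelley, and J. Zhang, \emph{How flexibility induces streamlining in a two-dimensional flow}, Phys. Fluids 16 (2004), 1694--1713.
\bibitem{BZ} G. Birkhoff and E. H. Zarantonello, \emph{Jets, Wakes, and Cavities}, Academic Press, 1957.
\bibitem{DMR} F. Da Lio, L. Martinazzi, and T. Rivi\`ere, \emph{Blow-up analysis of a nonlocal Liouville-type equation}, Anal. PDE 8 (2015), 1757--1805.
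\bibitem{KLW} V. Kozlov, E. Lokharu, and M. H. Wheeler, \emph{Nonexistence of subcritical solitary waves}, Arch. Ration. Mech. Anal. 241 (2021), 535--552.
\bibitem{LA1} M. Lanza de Cristoforis and S. S. Antman, \emph{The large deformation of nonlinearly elastic tubes in two-dimensional flows}, SIAM J. Math. Anal. 22 (1991), 1193--1221.
\bibitem{LA2} M. Lanza de Cristoforis and S. S. Antman, \emph{The large deformation of nonlinearly elastic shells in axisymmetric flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 433--464.
\bibitem{Leray} J. Leray, \emph{Les probl\`emes de repr\'esentation conforme d'Helmholtz; th\'eories des sillages et des proues}, Comment. Math. Helv. 8 (1935/36), 149--180, 250--263.
\bibitem{LC} T. Levi-Civita, \emph{Scie e leggi di resistenza}, Rend. Circ. Mat. Palermo 23 (1907), 1--37.
\bibitem{Lok} E. Lokharu, \emph{A sharp version of the Benjamin and Lighthill conjecture for steady waves with vorticity}, arXiv:2011.14605.
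\bibitem{Rab} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.
\bibitem{Shapiro} H. S. Shapiro, \emph{The Schwarz Function and Its Generalization to Higher Dimensions}, Wiley, 1992.
\bibitem{SZ} M. J. Shelley and J. Zhang, \emph{Flapping and bending bodies interacting with fluid flows}, Annu. Rev. Fluid Mech. 43 (2011), 449--465.
\bibitem{Vogel} S. Vogel, \emph{Drag and reconfiguration of broad leaves in high winds}, J. Exp. Bot. 40 (1989), 941--948.
\bibitem{Zhu} L. Zhu, \emph{Scaling laws for drag of a compliant body in an incompressible viscous flow}, J. Fluid Mech. 607 (2008), 387--400.
\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.
\end{thebibliography}

\end{document}
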